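\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ind}{\mathop{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}\nolimits}

\begin{document}

\title{Groups without beauty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, stability, interpretable groups, pairs}
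\subjclass{03C45, 03C60}

\begin{abstract}
Let $M$ be a stable structure, expanded by arbitrary relations on an arbitrary subset $P$. Every group interpretable in the expansion receives a definable homomorphism from a group interpretable in $M$, whose kernel and index are bounded by $P$: they do not grow in an elementary extension unless $P$ does. The expansion need not be stable, and $M$ may have the finite cover property. This statement characterises stable theories. An interpretable field or non-abelian simple group is either bounded by $P$ or definably isomorphic to one interpretable in $M$.

If $F$ is any subfield, with any additional structure, of an algebraically closed field $K$, then every group interpretable in $(K,F)$ is an extension of a group $\Gamma$ by the quotient of a connected algebraic group by a central subgroup $\Lambda$. Modulo finite normal subgroups, $\Gamma$ and $\Lambda$ are interpretable in $F$.
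\end{abstract}
\maketitle

\section*{Introduction}

A group interpretable in an algebraically closed field $K$ is algebraic, and an infinite interpretable field is a copy of $K$ \cite{Po87}. Once a subset of $K$ is named, the theory can become arbitrarily complicated: the pair $(\mathbb C,\overline{\mathbb Q})$ is still $\omega$-stable, whereas $(\mathbb C,\mathbb Z)$ interprets arithmetic. Yet the new groups that come to mind are of only two kinds. Some live on the named set, like $\mathrm{SL}_n(\mathbb Z)$. Others are quotients of algebraic groups by groups of the first kind, like $\mathbb C/\mathbb Z$. We will see that, suitably understood, these two kinds account for all interpretable groups, whatever the named set, and with any stable structure in place of $K$.

Algebraically closed fields with a distinguished subfield were studied by Keisler \cite{Ke64} and more recently by d'Elb\'ee, Kaplan and Neuhauser \cite{DKN}. For a stable theory without the finite cover property, Poizat \cite{Po83} described the theory of its \emph{belles paires}, and Casanovas and Ziegler \cite{CZ01} treated all \emph{small} predicates. Other elementary pairs may be unstable, even when the original theory is superstable \cite{Bo89}. Baizhanov and Baldwin \cite{BB04} began the study of arbitrary subsets. With Shelah \cite{BBS05}, they proved that in a superstable structure the strong type of a tuple over the named set determines its type in the expansion.

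Imaginaries and groups have been understood in far fewer cases. Belles paires have new imaginaries whenever an infinite group is present \cite{PV04}. For algebraically closed fields these were described by Pillay \cite{Pi07}, and Zhu \cite{Zh26} has since computed their independence relation. Blossier and Martin-Pizarro \cite{BMP} described the definable groups of a belle paire. They also described the interpretable groups that are \emph{moderate}, a condition on the generic imaginaries which holds for fields by Pillay's work and which they leave open in general. G\"oral \cite{Go18,Go19} obtained similar results for multiplicative groups with the Mann property. In all of these works the expansion is stable, and the proofs rely on a description of its forking.

Here we name an arbitrary subset $P$ of an arbitrary stable structure, and put arbitrary relations on $P$. Call a definable set \emph{$P$-bounded} if it gains no point in any elementary extension in which $P$ gains none. Such a set has at most $|P|+\aleph_0$ elements. We prove that for every group $G$ interpretable in the expansion, there are a group $V$ interpretable in the stable reduct and a definable homomorphism
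\[
\Phi\colon V\longrightarrow G
\]
such that $\ker\Phi$ and $G/\Phi(V)$ are $P$-bounded (cf.\ Theorem~\ref{T:main}). Apart from $P$-bounded ones, the expansion has no new fields and no new non-abelian simple groups (cf.\ Corollary~\ref{C:simple}). The theorem fails for every unstable theory (cf.\ Proposition~\ref{P:converse}). For belles paires and for all pairs $(K,F)$, the $P$-bounded groups are, modulo a finite normal subgroup, the groups interpretable in $P$. This gives the structure theorem of \cite{BMP} for interpretable groups without moderation, and its analogue for every subfield (cf.\ Theorem~\ref{T:sparse} and Corollary~\ref{C:fields}).

As there is no forking calculus in the expansion, we work in elementary extensions that add no point to $P$. In these, types are determined by the stable reduct. Every imaginary is definable over a real element that is $P$-bounded over it, but these real elements need not form a group configuration. The main step is to cut them down, using canonical bases, to sets which do form one and which still define the imaginaries.

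\section{Preliminaries}

Except in Proposition~\ref{P:converse}, $T$ is a complete stable theory in a relational language $L$, with $T=T^{\mathrm{eq}}$. Thus the $L$-definable groups are the groups interpretable in $T$. We expand a model of $T$ by a subset $P$ of one of its sorts and by any family of relations on $P$. The resulting language is $L^+$, the resulting theory is $T^+$, and $\M$ is a monster model of $T^+$.

The elements of $\M$ are \emph{real}, and those of $\M^{\mathrm{eq}}$, in the sense of $T^+$, are \emph{imaginary}. Unless $L$ or $T$ is mentioned, \emph{definable} means definable in $\M^{\mathrm{eq}}$ with parameters, and a \emph{model} is a small elementary substructure of $\M$. We write $\alpha\in N$ for $\alpha\in N^{\mathrm{eq}}$. The symbols $\tp$, $\dcl$, $\acl$, $\Cb$ and $\ind$ refer to $T$, and a superscript $+$ refers to $T^+$. A global $L$-type $p$ is \emph{based on} $A$ if $\Cb(p)\subset\dcl(A)$.

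The next three facts concern $T$ alone. They can be found in \cite{Sh90,Pi96,Po87,Hr90}.

\begin{fact}\label{F:stable}\leavevmode
\begin{enumerate}
\item For a finite set $\Delta$ of formulas, the local rank $R_\Delta=R(\,\cdot\,,\Delta,\aleph_0)$ is finite, and the condition $R_\Delta(\theta(x,c))\geq n$ is type-definable in $c$. An extension of a type is non-forking if and only if it has the same local ranks.
\item A stationary type is determined, up to parallelism, by any infinite Morley sequence in it. Its canonical base is definable over this sequence.
\item A type-definable group is an intersection of definable groups. A $*$-definable group, that is, a type-definable group of possibly infinite tuples, is a projective limit of type-definable groups.
\end{enumerate}
\end{fact}

\begin{fact}[Group chunk, {\cite[Th\'eor\`eme 5.23]{Po87}}]\label{F:chunk}
Let $p$ be a type over a model $E$ of $T$, and $m$ an $E$-definable function. Suppose that, for independent realisations $x,y$ of $p$, the elements $x$, $y$, $m(x,y)$ are pairwise independent realisations of $p$, each definable over $E$ and the other two. Suppose also that $m$ is associative on independent triples. Then an $E$-definable bijection identifies $p$ with the generic type of a connected type-definable group, and $m$ with its law.
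\end{fact}

We use Hrushovski's group configuration theorem for infinite tuples, as in \cite{BPW15,BMP}.

\begin{fact}[Group configuration, {\cite[Chapter 5, \S4]{Pi96}}]\label{F:config}
Let $N$ be a model of $T$, and let $D_{ij}$ be six sets indexed by the edges of the complete graph on $\{0,1,2,3\}$. Suppose that in each triangle every set is algebraic over $N$ and the other two, and that any three sets not forming a triangle are independent over $N$. Then there are a set $B\supset N$, independent from $\bigcup D_{ij}$ over $N$, and elements $v_1,v_2$ of a group $*$-definable over $B$, such that $v_1$, $v_2$ and $v_1v_2$ are interalgebraic over $B$ with $D_{01}$, $D_{12}$ and $D_{02}$ respectively.
\end{fact}

\begin{definition}
A \emph{Vaughtian pair} $(N,N')$ consists of models $N\preceq N'$ of $T^+$, possibly equal, with $P(N)=P(N')$. A set $X$ definable over $A$ is \emph{$P$-bounded} if $X(N)=X(N')$ for every Vaughtian pair with $A\subset N$.
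\end{definition}

In a countable language, the $P$-bounded sets are the sets \emph{co-analysable} in $P$ \cite{HHM03}. We will not need this.

Vaughtian pairs form an elementary class in the language with a predicate for $N$. If $(N_1,N_1')$ is an elementary extension of $(N,N')$, definability of $L$-types gives
\[
N'\ind_N N_1,\qquad\text{and in particular}\qquad N'\cap N_1=N.
\]
We always embed such an extension in $\M$ over $N'$. It can be chosen so that $N_1'$ contains a given small set and $N_1$ realises a given $L^+$-type over $N$. In particular, $P$-boundedness does not depend on the choice of $A$.

\begin{lemma}\label{L:bounded}\leavevmode
\begin{enumerate}
\item Finite sets are $P$-bounded. So are finite products, definable subsets and definable images of $P$-bounded sets, and the domain of a definable map whose image and fibres are $P$-bounded.
\item If a partial type over $A$, in finitely many variables, has the same realisations in $N$ and $N'$ for every Vaughtian pair with $A\subset N$, then some finite part of it is $P$-bounded.
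\item If $\varphi(x,b)$ is $P$-bounded, then so is $\varphi(x,b')$ for every $b'$ satisfying a certain formula of $\tp^+(b)$.
\item In a model $M$, a $P$-bounded set has at most $|P(M)|+\aleph_0$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is immediate, and the next two follow by compactness in the language of pairs. For the last, compactness also shows that the equality $X(N)=X(N')$ follows from $P(N)=P(N')$ and elementarity in some countable sublanguage. Apply the L\"owenheim--Skolem theorem in this sublanguage to $P(M)$ and the parameters of $X$.
\end{proof}

\section{Free types in the expansion}

\begin{definition}
A global $L$-type $p$, in a small tuple of variables, is \emph{free} if there is a Vaughtian pair $(N,N')$ such that $p$ is based on $N$ and $p|N$ is realised in $N'$.
\end{definition}

By extending the pair and conjugating over $N$, we may always assume that $N$ contains a given small set. As in Vaught's two-cardinal theorem, pairs can be placed on top of one another.

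\begin{lemma}\label{L:stack}
Let $r$ be a free type and $(N,N')$ a Vaughtian pair.
\begin{enumerate}
\item If $r$ is based on $N'$, there are an ultrapower $(N_1,N_1')$ of $(N,N')$ and a Vaughtian pair $(N_1',N'')$ such that $r|N_1'$ is realised in $N''$.
\item If $r$ is based on $N$, then for every ordinal $\lambda$ there are a Vaughtian pair $(E,E')$, with $N\preceq E$ and $N'\preceq E'$, and a Morley sequence $I\subset E'$ of $r$ over $N'$, of length $\lambda$, such that $N'I\ind_N E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a Vaughtian pair $(K,K')$ with $N'\preceq K$ and a realisation $a\in K'$ of $r|K$. By the Keisler--Shelah theorem, there is an ultrafilter $U$ such that $K^U$ and $N'^U$ are isomorphic over $N'$. Identify them and put $N''=K'^U$. Since $a\ind_K K^U$ and $a\ind_{N'}K$, the tuple $a$ realises $r|N'^U$.

(2) Start with $(N_0,N_0')=(N,N')$ and iterate (1), taking unions at limits. We obtain an increasing chain of Vaughtian pairs $(N_i,N_i')$ with $N_i'\ind_{N_i}N_{i+1}$, and realisations $c_i\in N_{i+1}'$ of $r|N_i'N_{i+1}$. By induction on $j$, we have $N'(c_i)_{i<j}\ind_N N_j$.
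\end{proof}

The next lemma realises a type in a Vaughtian pair without creating unwanted dependence on the smaller model. The device of first making the type fork as much as possible also appears in \cite{BBS05}.

\begin{lemma}\label{L:push}
Let $(N,N')$ be a Vaughtian pair, $r(x,y)$ a free type based on $N$, and $u(y)$ an $L$-type over $N'$. There are a Vaughtian pair $(E,E')$, with $N\preceq E$ and $N'\preceq E'$, and a realisation $b\in E'$ of $u$, such that for every tuple $a$ from $N'$,
\[
ab\models r|N\quad\Longrightarrow\quad ab\models r|E.
\]
\end{lemma}

\begin{proof}
Let $b$ realise $u$. Build a Morley sequence $I$ of $r$ over $N'$ by appending, as long as possible, a finite Morley sequence $J$ of $r$ over $N'I$ such that $b$ forks with $J$ over $N'I$. The process stops by local character. With $B=N'I$, we then have
\begin{equation}\label{E:orth}
b\ind_B J\quad\text{for every finite Morley sequence $J$ of $r$ over $B$.}
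\end{equation}
This property depends only on $\tp(Bb/N)$. By Lemma~\ref{L:stack}(2), after replacing $bI$ by an $L$-conjugate over $N'$, there is a Vaughtian pair $(E,E')$ with $N\preceq E$, $B\subset E'$ and $B\ind_N E$. Passing to an elementary extension, we may assume that $b\in E'$.

Suppose that $a$ lies in $N'$ and $ab\models r|N$. Let $(B_kb_k)_{k<\omega}$ be a Morley sequence of $\tp(Bb/E)$, and let $a_k$ be the copy of $a$ in $B_k$. We show by induction on $k$ that $J=(a_jb_j)_{j<k}$ is a Morley sequence of $r$ over $N$. From $B_k\ind_E J$ and $B_k\ind_N E$ we get $B_k\ind_N J$. Hence $J$ is a Morley sequence of $r$ over $B_k$, and \eqref{E:orth} gives $b_k\ind_{B_k}J$. Therefore $a_kb_k\ind_N J$, which completes the induction.

Thus $r|N$ and $\tp(ab/E)$ have a common infinite Morley sequence, so they are parallel.
\end{proof}

We deduce that the reduct determines types in Vaughtian pairs. For superstable $T$, this can also be derived from \cite{BBS05}.

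\begin{prop}\label{P:transfer}
Let $p$ be a free type based on a model $M$. For $i=1,2$, let $(N_i,N_i')$ be a Vaughtian pair with $M\preceq N_i$, and let $a_i\in N_i'$ realise $p|N_i$. Then $a_1\equiv^+_M a_2$.
\end{prop}

\begin{proof}
Since $M$ can be included in the tuples, it is enough to show that $a_1$ and $a_2$ satisfy the same formulas without parameters. We argue by induction on the formula, for all such data at once. For $L$-formulas there is nothing to prove. If some coordinates of $a_1$ satisfy $P$ or a new relation, they lie in $P(N_1')\subset N_1$. As $a_1\ind_M N_1$, they lie in $M$, so they equal the corresponding coordinates of $a_2$. This settles the atomic case, and the Boolean steps are clear.

Suppose that $\psi(a_1,b_1)$ holds with $b_1\in N_1'$. The global non-forking extension $r(x,y)$ of $\tp(a_1b_1/N_1)$ is free. After extending $(N_2,N_2')$ elementarily and conjugating it, together with $a_2$, over $M$, we may assume that $N_1\preceq N_2$. Since $a_2\models p|N_2$, the type $(r|N_2)(a_2,y)$ extends to an $L$-type over $N_2'$. Lemma~\ref{L:push} gives a Vaughtian pair $(E,E')$, with $N_2\preceq E$ and $N_2'\preceq E'$, and some $b_2\in E'$ with $a_2b_2\models r|E$. The induction hypothesis, applied to $r$ over $N_1$, yields $\psi(a_2,b_2)$.
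\end{proof}

As $M$ varies, the types $\tp^+(a_1/M)$ form a global $L^+$-type $p^+$ extending $p$. By construction, in a Vaughtian pair $(N,N')$ with $p$ based on $N$, every realisation of $p|N$ in $N'$ realises $p^+|N$.

A global $L^+$-type, possibly of imaginaries, will also be called \emph{free} if it is the image $f_*p^+$ of some $p^+$ under a definable function. We use Greek letters for these types. For definable types, $\mu\otimes\nu$ is the usual product: its realisations over $A$ are the pairs $(a,b)$ with $b\models\nu|A$ and $a\models\mu|Ab$.

\begin{lemma}\label{L:free}\leavevmode
\begin{enumerate}
\item The type $p^+$ is definable over $\Cb(p)$. If $f$ is $L$-definable, then $f_*p$ is free and $(f_*p)^+=f_*p^+$.
\item If $p$ and $q$ are free, then so is $p\otimes q$, and $(p\otimes q)^+=p^+\otimes q^+$. Hence free $L^+$-types are closed under products and commute with each other.
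\item Two free $L^+$-types which are definable over $A$ and agree on $A$ are equal.
\item If a free type $\mu$ and a $P$-bounded set $Y$ are definable over $A$, then every realisation of $\mu|A$ realises $\mu|AY(\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be based on a model $M$. The structures $(N,N',a,c)$ in which $(N,N')$ is Vaughtian, $M\preceq N$, $c\in N$, $a\models p|N$ and $\varphi(a,c)$ holds form an elementary class. So the condition $\varphi(x,c)\in p^+$ is type-definable over $M$. The same goes for its negation, so $p^+$ is definable. It is clearly invariant under the automorphisms of $\M$ fixing $p$. The second statement is immediate.

(2) Take a Vaughtian pair $(N,N')$, with $p$ and $q$ based on $N$, and a realisation $b\in N'$ of $q|N$. Lemma~\ref{L:stack}(1) gives $a\in N''$ realising $p|N_1'$, hence $p^+|N_1'$. Then $(a,b)$ realises $p^+\otimes q^+$ over $N_1$. Since $(N_1,N'')$ is Vaughtian, it also realises $(p\otimes q)^+|N_1$.

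(3) Let $\mu$ and $\nu$ be the two types. If $\mu^{\otimes n}$ and $\nu^{\otimes n}$ agree on $A$, then so do $\mu\otimes\mu^{\otimes n}$ and $\mu\otimes\nu^{\otimes n}$. By commutation, the latter agrees on $A$ with $\nu^{\otimes(n+1)}$. Thus $\mu$ and $\nu$ have the same Morley sequences over $A$.

It remains to see that a Morley sequence of $\mu=f_*p^+$ over $A$ of length $|L|^+$ determines $\mu$. Up to conjugation over $A$, it has the form $(f(a_i))$, where $(a_i)$ is a Morley sequence of $p$ over $N$ in a Vaughtian pair $(N,N')$, and $N$ contains $A$, $\Cb(p)$ and the parameters of $f$. Given a real element $c$, extend the pair so that $c\in N'$. By local character, $a_i\ind_N c$ for all large $i$. For these $i$, the element $f(a_i)$ realises $\mu|Nc$ by (2).

(4) For a formula $\varphi(x,y)$ over $A$, with $\mu$-definition $d_\mu\varphi(y)$, consider the formula $\forall y\in Y^n\,(\varphi(x,y)\leftrightarrow d_\mu\varphi(y))$. It is over $A$. It holds of a realisation of $\mu|N$ in a Vaughtian pair $(N,N')$ with $A\subset N$, because $Y(N')=Y(N)$. So it belongs to $\mu|A$.
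\end{proof}

If $(N,N')$ is a Vaughtian pair and $\alpha\in N'$, then $\tp^+(\alpha/N)$ has a unique extension to a free type definable over $N$. We call it \emph{the free type of $\alpha$ over $N$}.

\section{Imaginaries in the expansion}

\begin{lemma}\label{L:generic}
Let $\pi(x)$ be a partial $L^+$-type, in a small tuple of real variables, over a set $A$ of imaginaries. There is a free type $p$ such that $\pi\subset p^+$ and every element of $\Cb(p)$ lies in a $P$-bounded $A$-definable set.
\end{lemma}

\begin{proof}
The free types $p$ with $\pi\subset p^+$ are the non-forking extensions of the types $\tp(z/N)$, where $(N,N')$ is Vaughtian, $A\subset N$, and $z\in N'$ realises $\pi$. Such structures $(N,N',z)$ exist, since we may take $N=N'$. By Fact~\ref{F:stable}(1), the condition $R_\Delta(\tp(z/N))\geq n$ is expressed by a set of sentences about them. Well-order the finite sets $\Delta$. By compactness, we can choose $p$ whose sequence of local ranks is lexicographically maximal.

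Suppose that $d\in\Cb(p)$ lies in no $P$-bounded $A$-definable set. By Lemma~\ref{L:bounded}(2) and conjugation over $A$, there is a Vaughtian pair $(N,N')$ with $A\subset N$ and $d\in N'\setminus N$. Extending it, we may assume that $p$ is based on $N'$. Lemma~\ref{L:stack}(1) gives $z\in N''$ realising $p|N_1'$, and therefore $\pi$. The pair $(N_1,N'')$ is Vaughtian, and each local rank of $\tp(z/N_1)$ is at least that of $p$. By maximality they are equal, so $p$ is based on $N_1$. Thus $d\in N_1\cap N'=N$, a contradiction.
\end{proof}

The first consequence extends a lemma of Pillay on belles paires \cite[Lemma 2.2]{Pi07}.

\begin{prop}\label{P:imag}
Every imaginary $\alpha$ is definable over a real element which lies in a $P$-bounded $\alpha$-definable set.
\end{prop}

\begin{proof}
Let $g$ be the projection from a real sort onto the sort of $\alpha$, and apply Lemma~\ref{L:generic} to the formula $g(x)=\alpha$. This formula belongs to $p^+$, which is definable over $\Cb(p)$. So $\alpha$ is definable over a finite part of $\Cb(p)$.
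\end{proof}

The second consequence is a form of the extension property in $T^+$.

\begin{lemma}\label{L:dense}
Let $(N,N')$ be a Vaughtian pair, and let $N\subset D\subset A\subset N'$ be real sets with $D=\acl(D)$. Let $c\in N'$ be real, with $c\ind_D A$. For every $A'\equiv^+_D A$ and every small real set $B$, there is $c^*\ind_D B$ such that
\[
Ac^*\equiv^+Ac\equiv^+A'c^*.
\]
\end{lemma}

\begin{proof}
Let $p$ and $r$ be the global non-forking extensions of $\tp(A/N)$ and $\tp(Ac/N)$. Apply Lemma~\ref{L:generic} to $\tp^+(AA'/N)$. We obtain a free type $q$ such that every element of $B_0=\acl(N\Cb(q))$ lies in a $P$-bounded $N$-definable set. Both components of a realisation of $q^+|B_0$ realise $p^+|N$, hence $p^+|B_0$ by Lemma~\ref{L:free}(4). The two projections of $q$ are based on $B_0$, so they both equal $p$.

Realise $q$ in a Vaughtian pair and conjugate over $N$. This gives a Vaughtian pair $(E,E')$, with $N\preceq E$, such that $A$ and $A'$ lie in $E'$ and each realises $p|E$. We may assume that $B\subset E'$. If $b$ realises the non-forking extension of $\tp(c/D)$ to $E'$, then both $Ab$ and $A'b$ realise $r|E$. By Lemma~\ref{L:push}, there is such a realisation $c^*$ for which both $Ac^*$ and $A'c^*$ realise $r^+|N=\tp^+(Ac/N)$.
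\end{proof}

\begin{lemma}\label{L:dcl}
Let $(N,N')$ be a Vaughtian pair and $A$ a real set with $N\subset A\subset N'$. Every real element of $\dcl^+(A)$ lies in $\dcl(A)$. Every imaginary of $\dcl^+(\acl(A))$ is interdefinable over $A$ with an element of $\acl(A)$.
\end{lemma}

\begin{proof}
Let $c\in\dcl^+(A)$ be real. Lemma~\ref{L:dense} gives $c^*\equiv^+_{\acl(A)}c$ with $c^*\ind_A c$. As $c^*=c$, we have $c\in\acl(A)$. The $L$-conjugates of $c$ over $A$ lie in $N'$, so they are $L^+$-conjugates by Proposition~\ref{P:transfer}. Hence $c\in\dcl(A)$.

Now let $\alpha=g(c)$, with $c\in\acl(A)$ and $g$ definable without parameters. The $L$-conjugates $c'$ of $c$ over $A$ with $g(c')=\alpha$ form a finite set. Its code in $T$ is interdefinable with $\alpha$ over $A$.
\end{proof}

Given a Vaughtian pair $(N,N')$ and an imaginary $\alpha\in N'$, let $C(\alpha)$ be the set of real elements of $N'$ which lie in a $P$-bounded $N\alpha$-definable set. It contains $N$ and is $L$-algebraically closed. Since $N'$ is a model, Proposition~\ref{P:imag} gives $\alpha\in\dcl^+(C(\alpha))$.

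\begin{lemma}\label{L:closure}
Let $(N,N')$ be a Vaughtian pair and $\alpha,\beta\in N'$.
\begin{enumerate}
\item If $(\alpha,\beta)$ realises over $N$ the product of the free types of $\alpha$ and $\beta$, then $C(\alpha)\ind_N C(\beta)$.
\item Let $N\subset A=\acl(A)\subset N'$ with $\alpha\in\dcl^+(A)$, and put $D=A\cap C(\alpha)$. Then $C(\alpha)\ind_D A$ and $\alpha\in\dcl^+(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b\in C(\beta)$. By Lemma~\ref{L:free}(4), $\alpha$ realises its free type over $N\beta b$. By commutation, $(\beta,b)$ realises its free type over $N\alpha$, hence over $C(\alpha)$, by Lemma~\ref{L:free}(4) again. In particular, $b\ind_N C(\alpha)$.

(2) Let $c\in C(\alpha)$ lie in the $P$-bounded $N\alpha$-definable set $Y$. By Lemma~\ref{L:dense}, there is an infinite Morley sequence of $\tp(c/A)$ made of realisations of $\tp^+(c/A)$. It is contained in $Y$, since $Y$ is definable over $A$. By Fact~\ref{F:stable}(2), each element of $\Cb(c/A)$ lies in the image of a power of $Y$ under a function definable without parameters. So $\Cb(c/A)\subset D$, that is, $c\ind_D A$.

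Now choose $c\in C(\alpha)$ with $\alpha=f(c)$, where $f$ is definable without parameters. Let $\sigma$ be an automorphism of $\M$ fixing $D$. Lemma~\ref{L:dense}, with $A'=\sigma(A)$, gives $c^*$ such that $f(c^*)=\alpha$ and $f(c^*)=\sigma(\alpha)$. Hence $\sigma$ fixes $\alpha$.
\end{proof}

\section{Interpretable groups in the expansion}

Let $G$ be a group interpretable in $\M$. We first find the subgroup that will come from the reduct. It is obtained by multiplying types until they stabilise, as Newelski \cite{Ne91} does in stable groups; see also \cite{HRK19} for groups with a definable generic type.

\begin{lemma}\label{L:component}
There is a smallest type-definable subgroup $H$ of $G$ such that every free type on $G$ concentrates on a single left coset of $H$. Moreover:
\begin{enumerate}
\item There is a free type $\mu$ on $H$ which is invariant under inversion and under left and right translations by $H$.
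\item Both $H$ and $\mu$ are invariant under the definable automorphisms of $G$, and $H$ is an intersection of definable normal subgroups.
\item If $S$ is a definable subgroup containing $H$, then $G/S$ is $P$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Free types on $G$ are closed under translation, inversion and convolution, where $\nu*\mu$ is the image of $\nu\otimes\mu$ under multiplication. Below, $\beta\models\nu$ means that $\beta$ realises $\nu$ over a model over which $G$ and the types involved are definable. Consider a formula $\varphi(x,y)=\psi(y_1xy_2,y_3)$, and write $[\mu]$ for the $\varphi$-part of $\mu$. The group $G$ acts on both sides on $\varphi$-types, and $[\nu*\mu]$ and $[\mu*\nu]$ depend only on $\nu$ and $[\mu]$. Call a free type $\mu$ \emph{$\varphi$-rigid} if
\[
[\beta\mu]=[\nu*\mu]\quad\text{and}\quad[\mu\beta]=[\mu*\nu]
\qquad\text{for all free $\nu$ and all $\beta\models\nu$.}
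\]

We claim that a $\varphi$-rigid type exists. Otherwise, there are free types $\mu_i$ and $\nu_i$, for $i<\omega$, such that $\mu_{i+1}$ is $\nu_i*\mu_i$ or $\mu_i*\nu_i$, and the corresponding equality above fails. Fix $n$. Repeated use of Lemma~\ref{L:stack}(1), taking each time the ultrapower of the whole chain, gives models $N_0\preceq\dots\preceq N_{n+1}$ with the same $P$, such that all the data are defined over $N_0$, and elements
\[
\beta_i\in N_{i+1}\text{ realising }\nu_{n-1-i}|N_i\quad(i<n),\qquad
\alpha_n\in N_{n+1}\text{ realising }\mu_0|N_n.
\]
Let $\alpha_i$ be $\beta_i\alpha_{i+1}$ or $\alpha_{i+1}\beta_i$, according to the side, so that $\alpha_i$ realises $\mu_{n-i}|N_i$. For $i<n$, the free types of $\alpha_i$ over $N_i$ and over $N_{i+1}$ have different $\varphi$-parts. The same holds for $\alpha_0$, which is a two-sided translate of $\alpha_i$ by elements of $N_i$. So the $\varphi$-type of $\alpha_0$ over $N_{i+1}$ is not definable over $N_i$.

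By compactness, there are a model $N'$, a chain $(N_i)_{i<|L|^+}$ of elementary submodels containing $P(N')$, and $\alpha\in G(N')$ whose $\varphi$-type over $N_{i+1}$ is never definable over $N_i$. Let $a\in N'$ be real with $\alpha\in\dcl^+(a)$. By local character, $a\ind_{N_i}N_{i+1}$ for some $i$. Then $\tp^+(a/N_{i+1})$ is definable over $N_i$, by Lemma~\ref{L:free}(1). This contradiction proves the claim.

For each $\varphi$, choose a $\varphi$-rigid type $\mu_\varphi$. Let $\mathcal R_\varphi$ be the set of free types whose $\varphi$-part is that of $a\mu_\varphi b$ for some $a,b\in G$. Its elements are $\varphi$-rigid, and it is closed under convolution with free types on either side. Hence any finitely many of the sets $\mathcal R_\varphi$ have a common element. For an element $\alpha$ of $G(N')$ in a Vaughtian pair $(N,N')$ over the parameters, one sentence expresses that the free type of $\alpha$ over $N$ lies in $\mathcal R_\varphi$, because $\mu_\varphi$ is definable. By compactness, some free type $\rho$ lies in every $\mathcal R_\varphi$.

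Put $\mu=\rho^{-1}*\rho$. It is a left translate of $\rho$, so it too lies in every $\mathcal R_\varphi$, and $\mu^{-1}=\mu$ by commutation. Let $H$ be its left stabiliser. It is the intersection of the definable groups $S_\varphi=\{g: [g\mu]=[\mu]\}$. If $\nu$ is free and $\beta,\beta'\models\nu$, then $\beta\mu=\nu*\mu=\beta'\mu$, so
\begin{equation}\label{E:coset}
\beta^{-1}\beta'\in H.
\end{equation}
Thus $\nu$ concentrates on one coset of $H$. Taking $\nu=\rho$, we see that $\mu$ concentrates on $H$, and (1) follows. Every $h\in H$ can be written $\beta^{-1}(\beta h)$ with $\beta$ and $\beta h$ realising $\mu$ over any given model. So $H$ is the smallest subgroup with the stated property, and it is therefore invariant under definable automorphisms.

If $\mu'$ is another type as in (1), then $\mu'=\mu*\mu'=\mu$. So $\mu$ is invariant under definable automorphisms as well, and each $S_\varphi$ is normal. Finally, let $(N,N')$ be a Vaughtian pair with $S$ and $\mu$ definable over $N$, and let $\beta\in G(N')$. By \eqref{E:coset}, all realisations of $\tp^+(\beta/N)$ lie in $\beta S$. Hence this coset belongs to $N$, which proves (3).
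\end{proof}

Fix a Vaughtian pair $(N,N')$, with $G$ and $\mu$ definable over $N$, and a realisation $(\alpha,\beta,\gamma)$ of $\mu^{\otimes3}|N$ in $N'$. There is no reason for $C(\alpha\beta)$ to be algebraic over $C(\alpha)\cup C(\beta)$. We remedy this by shrinking all three sets at once.

\begin{lemma}\label{L:config}
For each label $\pi$ of the diagram below, there is a set $D(\pi)\subset C(\pi)$ with $\pi\in\dcl^+(D(\pi))$, and these six sets satisfy the hypotheses of Fact~\ref{F:config} over $N$.
\end{lemma}

\begin{center}
\begin{picture}(200,170)(0,-14)
\put(0,0){\line(1,0){200}}
\put(0,0){\line(2,3){100}}
\put(200,0){\line(-2,3){100}}
\put(0,0){\line(2,1){100}}
\put(200,0){\line(-2,1){100}}
\put(100,50){\line(0,1){100}}
\put(-10,-4){$0$}
\put(204,-4){$1$}
\put(106,148){$2$}
\put(97,37){$3$}
\put(97,-11){$\alpha$}
\put(155,76){$\beta$}
\put(32,76){$\alpha\beta$}
\put(52,34){$\gamma$}
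\put(138,34){$\gamma\alpha$}
\put(103,84){$\gamma\alpha\beta$}
\end{picture}
\end{center}

\begin{proof}
Call $(\pi_1,\pi_2,\pi_3)$ a \emph{triangle} if it lies in $N'$, the pair $(\pi_1,\pi_2)$ realises $\mu\otimes\mu$ over $N$, and $\pi_1\pi_2\pi_3=1$. By Lemma~\ref{L:component}(1), its cyclic permutations are triangles, and so is $(\pi_3^{-1},\pi_2^{-1},\pi_1^{-1})$. Put
\[
D(\pi_1)=C(\pi_1)\cap\acl\bigl(C(\pi_2)\,C(\pi_3)\bigr).
\]

This set depends only on $\pi_1$. Indeed, let $d$ belong to it. There are formulas $Y_2(y,w)$ and $Y_3(z,w)$ over $N$, with $Y_i(\,\cdot\,,\pi_i)$ $P$-bounded, and an $L$-formula $\theta(x,y,z)$ having finitely many solutions $x$ for all $y,z$, such that $\pi_2$ satisfies the formula in $w$
\[
\exists y\,\exists z\,\bigl(Y_2(y,w)\wedge Y_3(z,(\pi_1w)^{-1})\wedge\theta(d,y,z)\bigr).
\]
Let $(\pi_1,\pi_2',\pi_3')$ be another triangle. By Lemma~\ref{L:free}(4), both $\pi_2$ and $\pi_2'$ realise $\mu|N\pi_1d$. So $\pi_2'$ satisfies the same formula, with witnesses in $N'$. The sets $Y_i(\,\cdot\,,\pi_i')$ are $P$-bounded, since $\pi_i'\equiv^+_N\pi_i$. Thus $d$ is algebraic over $C(\pi_2')C(\pi_3')$. Moreover, as $C(\pi^{-1})=C(\pi)$, reversing a triangle shows that $D(\pi^{-1})=D(\pi)$.

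For a triangle, write $C_i=C(\pi_i)$ and $D_i=D(\pi_i)$. If $\{i,j,k\}=\{1,2,3\}$, then $\pi_i$ is definable over $C_jC_k$. Lemma~\ref{L:closure}(2) gives
\[
\pi_i\in\dcl^+(D_i)\qquad\text{and}\qquad C_i\ind_{D_i}C_jC_k.
\]
We have $D_3\subset\acl(C_1C_2)$. From $C_1\ind_{D_1C_2}D_3$ we deduce $D_3\subset\acl(D_1C_2)$. From $C_2\ind_{D_1D_2}D_3$ we then deduce $D_3\subset\acl(D_1D_2)$. The same holds after permuting the indices.

Up to inverting labels, each of the four triangles of the diagram is a triangle in the above sense. Any other three edges form a spanning tree. Their labels are obtained from $(\alpha,\beta,\gamma)$ by permutations, inversions and multiplications of one entry by another, so they realise $\mu^{\otimes3}|N$. The corresponding sets are independent over $N$, by Lemma~\ref{L:closure}(1).
\end{proof}

\begin{prop}\label{P:cover}
There are a connected $L$-type-definable group $W$ and a surjective homomorphism $\Phi\colon W\to H$, with relatively definable graph, whose kernel is central and contained in a $P$-bounded set.
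\end{prop}

\begin{proof}
Apply Fact~\ref{F:config} to the sets of Lemma~\ref{L:config}. The new parameters can be taken in $E$, for an elementary extension $(E,E')$ of $(N,N')$, since $E\ind_N N'$. Put $(\pi_1,\pi_2,\pi_3)=(\alpha,\beta,\alpha\beta)$. Each $\pi_i$ is definable over a finite part of $D(\pi_i)$. So, by Fact~\ref{F:stable}(3), there are a group $V_0$, which is $L$-definable over $E$, and elements $v_1$, $v_2$, $v_3=v_1v_2$ of $V_0$ such that $v_i\in\acl(E\,D(\pi_i))$ and $\pi_i\in\dcl^+(\acl(Ev_i))$. Thus the elements $w_i=(v_i,\pi_i)$ of $V_0\times G$ lie in $E'$ and have the following properties:
\begin{itemize}
\item $w_3=w_1w_2$, and the $v_i$ are pairwise independent over $E$;
\item $\pi_i$ realises $\mu|E$ and lies in $\dcl^+(\acl(Ev_i))$;
\item $v_i$ lies in a $P$-bounded $E\pi_i$-definable set.
\end{itemize}

We may assume that the $w_i$ have the same $L^+$-type over $E$. Indeed, let $\rho_i$ be the free type of $w_i$ over $E$. For $i\neq j$, the pair $(w_i,w_j)$ realises $\rho_i\otimes\rho_j$ over $E$, by Lemma~\ref{L:free}(2). Lemma~\ref{L:free}(3) then gives $w_1\rho_2=\rho_3=\rho_1w_2$. Pass to an elementary extension of the pair whose smaller model contains a realisation $(x_0,y_0)$ of $\tp^+(w_1,w_2/E)$. The elements $x_0^{-1}w_1$, $w_2y_0^{-1}$ and $x_0^{-1}w_3y_0^{-1}$ have the same free type over this model, and they retain the three properties.

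By Lemma~\ref{L:dcl}, there is an $E$-definable injection $h$ such that $w_i=h(s_i)$ for real elements $s_i\in\acl(Ev_i)$. The $s_i$ are pairwise independent realisations of $p|E$, for a free $L$-type $p$. By the same lemma, each is $L$-definable over $E$ and the other two. Write $s_3=m(s_1,s_2)$. The identity $h(m(x,y))=h(x)h(y)$ belongs to $(p\otimes p)^+$. Evaluating it on a realisation of $p^{\otimes3}$ in a Vaughtian pair, we see that $m$ is associative on independent triples. By Fact~\ref{F:chunk}, we may assume that $p$ is the generic type of a connected $L$-type-definable group $W$ with law $m$. By Lemma~\ref{L:free}(1), $p^+$ is invariant under inversion and under translations by $W$.

Let $f$ be the second coordinate of $h$. Then $f_*p^+=\mu$, and $f(xy)=f(x)f(y)$ holds on $p^+\otimes p^+$. For $w\in W$, put
\[
\Phi(w)=f(wx)f(x)^{-1},\qquad\text{where }x\models p^+|Ew.
\]
The value does not change if $x$ is replaced by $xy$ with $y\models p^+|Ewx$, that is, by any realisation of $p^+|Ewx$. So it does not depend on $x$. It follows that $\Phi$ is a homomorphism which agrees with $f$ on $p^+|E$. Its graph is relatively definable, because $p^+$ is definable. Its image is $H$, because every element of $W$ is a product of two realisations of $p^+|E$, and every element of $H$ is a product of two realisations of $\mu|E$.

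By the third property, there is a formula $Y$ over $E$ such that every realisation $x$ of $p^+|E$ lies in the $P$-bounded set $Y(\,\cdot\,,\Phi(x))$. Let $(K,K')$ be a Vaughtian pair with $E\preceq K$, and let $k\in K'$ lie in $\ker\Phi$. Take an elementary extension $(K_1,K_1')$ with some $x\in K_1$ realising $p^+|K$. As $k\ind_K K_1$, the element $k$ realises over $K_1$ its free type over $K$. By commutation, $x$ realises $p^+|Kk$, and hence so does $kx$. Therefore $kx$ lies in the $P$-bounded $K_1$-definable set $Y(\,\cdot\,,\Phi(x))$, and $k\in K_1\cap K'=K$. By Lemma~\ref{L:bounded}(2), the kernel is contained in a $P$-bounded set.

Finally, let $k\in\ker\Phi$, and realise $p^+|K$ by $x$ in a Vaughtian pair $(K,K')$ with $Ek\subset K$. Then $xkx^{-1}\in K$, so this element is the same for all realisations $x$ of $p^+|K$. Every element of $W$ has the form $x^{-1}x'$ for two such realisations. Hence $k$ is central.
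\end{proof}

\begin{theorem}\label{T:main}
Let $M$ be a stable structure, expanded by arbitrary relations on an arbitrary subset $P$, and let $G$ be a group interpretable in the expansion. There are a group $V$ interpretable in the stable reduct and a homomorphism $\Phi\colon V\to G$, definable in the expansion, such that $\ker\Phi$ and $G/\Phi(V)$ are $P$-bounded. In particular, both have at most $|P|+\aleph_0$ elements.

If the reduct is totally transcendental, one can take $V$ connected, $\ker\Phi$ central and $\Phi(V)$ normal. If the elements of $G$ are real, one can take $\Phi$ injective.
\end{theorem}

\begin{proof}
We first work in $\M$. The group $W$ of Proposition~\ref{P:cover} is a directed intersection of $L$-definable groups. By compactness, $\Phi$ extends to a definable homomorphism on one of them, say $V$, with $P$-bounded kernel. Since $\Phi(V)$ contains $H$, the set $G/\Phi(V)$ is $P$-bounded. If $T$ is totally transcendental, then $W$ is $L$-definable, and we take $V=W$.

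Suppose that $W\cap\ker\Phi$ is relatively $L$-definable in $W$. By compactness, $\ker\Phi$ is $L$-definable when $V$ is small enough, and after dividing by it $\Phi$ becomes injective. This applies when $G$ is real. In that case, by Lemma~\ref{L:dcl}, $\Phi$ agrees on $p^+$ with an $L$-definable function $f_0$. An element $k\in W$ then lies in the kernel exactly when the formula $f_0(kx)=f_0(x)$ belongs to $p$.

It remains to take the parameters in $M$. By Lemma~\ref{L:bounded}(3), the properties of $V$ and $\Phi$ other than connectedness follow from one formula over $M$ satisfied by their parameters. This formula has a solution in $M$. In the totally transcendental case, $H$ is definable and invariant over $M$, so we can also require that $\Phi(V)=H$. We then replace $V$ by its connected component. This does not change the image, since $H$ carries an invariant type and so has no proper definable subgroup of finite index.
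\end{proof}

\begin{cor}\label{C:simple}
A non-abelian definably simple group or a division ring interpretable in the expansion is either $P$-bounded or definably isomorphic to one interpretable in the stable reduct.
\end{cor}

\begin{proof}
Suppose first that $G=H$ and that $G$ has trivial centre. In Proposition~\ref{P:cover}, the kernel is then the centre of $W$, which is relatively $L$-definable by stability. The previous proof gives a definable isomorphism between $G$ and an $L$-definable group.

Let $G$ be non-abelian, definably simple and not $P$-bounded. By Lemma~\ref{L:component}, the group $H$ is non-trivial and is an intersection of definable normal subgroups. So $H=G$, and the first paragraph applies.

Let $R$ be a division ring which is not $P$-bounded. For its additive group, $H$ is non-zero and invariant under multiplication, so $H=R$. The type $\mu$ is then invariant under all maps $x\mapsto ax+b$ with $a\neq0$. Hence $\mu\otimes\mu$ is a left invariant free type on the centreless group $G=R^+\rtimes R^\times$. This forces $H=G$ for this group, so $G$ is definably isomorphic to an $L$-definable group. The ring is recovered from $G$ in the usual way: $R^+$ is the centraliser of the translation by $1$, and multiplication is given by conjugation.
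\end{proof}

Stability cannot be weakened in Theorem~\ref{T:main}.

\begin{prop}\label{P:converse}
Let $T$ be unstable. Some model $M$ of $T$ has an expansion by relations on a countable set $P\subset M^{\mathrm{eq}}$ which interprets the field $\mathbb R$, while no homomorphism from a group interpretable in $M$ to $(\mathbb R,+)$ has countable kernel and image of countable index.
\end{prop}

\begin{proof}
Let $M$ be $(2^{\aleph_0})^+$-saturated. There are a formula $\varphi$ and elements $(a_r)_{r\in\mathbb R}$ and $(b_q)_{q\in\mathbb Q}$ such that $\varphi(a_r,b_q)$ holds exactly when $q<r$. Let $P$ be the set of the $b_q$, with the structure of the ordered field $\mathbb Q$. The elements $a$ for which $\varphi(a,P)$ is a Dedekind cut form a definable set, and every cut occurs. So the expansion interprets $\mathbb R$. The domain of a homomorphism as in the statement would have exactly $2^{\aleph_0}$ elements. By saturation, no set interpretable in $M$ has this cardinality.
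\end{proof}

\section{Interpretable groups in pairs of fields}

Every group of cardinality $|P|$ can be placed on $P$. The most one can ask of the $P$-bounded groups is therefore that they come from $P$. We prove this under an additional hypothesis. From now on $P$ is infinite, and we write $P$ for $P(\M)$.

\begin{definition}
The predicate $P$ is \emph{sparse} if, for every finite real tuple $a$, every $L$-type over $Pa$ in finitely many variables is realised in $\M$.
\end{definition}

When $T$ does not have the finite cover property, this holds for belles paires \cite{Po83} and for all small predicates \cite{CZ01}. It also holds for a subfield $F$ of an algebraically closed field $K$ with $[K:F]$ infinite, since the transcendence degree is then infinite in a saturated model.

\begin{lemma}\label{L:sparse}
Suppose that $P$ is sparse, and give it the induced structure.
\begin{enumerate}
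\item No infinite $L$-definable set is $P$-bounded.
\item A $P$-bounded group has a finite normal subgroup whose quotient is definably isomorphic to a group interpretable in $P$.
\item A $P$-bounded field is definably isomorphic to a field interpretable in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ be an $|\M|^+$-saturated and strongly $|\M|^+$-homogeneous elementary extension of the $L$-structure $\M$. Give it the same predicate $P$ and the same relations on $P$. Equality of $L$-types over $P$ defines a back-and-forth system between $\M$ and $M'$, so $(\M,M')$ is a Vaughtian pair. This proves (1).

For a small real set $A\subset\M$, let $\Gal(A)$ be the group of $L$-automorphisms of $M'$ fixing $PA$ pointwise. These are $L^+$-automorphisms. Write an imaginary of $\M$ as $e=g(a)$, with $a\in\M$ real and $g$ definable without parameters. We claim that
\begin{equation}\label{E:fixed}
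\text{if $\Gal(A)$ fixes $e$, then $e\in\dcl^+(PA)$.}
\end{equation}
Indeed, $\tp(a/PA)$ is definable over $AB$ for some small $B\subset P$. Any $a'\equiv^+_{AB}a$ in $\M$ has the same $L$-type as $a$ over $PA$, so $g(a')=e$. Applying \eqref{E:fixed} to the codes of definable subsets of $P^n$ shows that $P$ is stably embedded.

Now suppose that $e$ lies in a $P$-bounded $A$-definable set $X$. Let $q$ be the non-forking extension to $M'$ of $\tp(a/\acl(PA))$, and put $A'=A\Cb(q)$. The realisations of $q|\M$ are conjugate to $a$ under $\Gal(A')$, so $g$ maps them into $X(M')=X(\M)$. They are conjugate to each other over $\M$, so $g$ takes a constant value $e_0$ on them. For $\sigma\in\Gal(A')$, choose $a'$ realising $q$ over $\M\cup\sigma^{-1}(\M)$. Both $a'$ and $\sigma(a')$ realise $q|\M$, so $\sigma$ fixes $e_0$. As $e$ is conjugate to $e_0$ under $\Gal(A')$, we get $e=e_0$. By \eqref{E:fixed}, $e\in\acl^+(PA)$. By compactness, the orbits of $\Gal(A)$ on $X$ have bounded finite size.

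Let $G$ be a $P$-bounded group. Among the sets $A$ over which $G$ is defined, choose one for which the largest size $m$ of an orbit of $\Gal(A)$ on $G$ is minimal. Given $h_1,\dots,h_n\in G$, take $A'\supset A$ over which they are definable, and an orbit $O$ of $\Gal(A')$ of size $m$. The sets $O$ and $h_iO$ are orbits of $\Gal(A')$ of size $m$, so they are orbits of $\Gal(A)$. For $\sigma\in\Gal(A)$, the element $h_i^{-1}\sigma(h_i)$ therefore lies in the left stabiliser of $O$, which has order at most $m$. Hence all the elements $h^{-1}\sigma(h)$ generate a finite subgroup $Z$. It is normal, because
\[
k^{-1}\bigl(h^{-1}\sigma(h)\bigr)k=\bigl((hk)^{-1}\sigma(hk)\bigr)\bigl(k^{-1}\sigma(k)\bigr)^{-1}.
\]
Enlarge $A$ so that $Z$ is defined over it. Since $\Gal(A)$ acts trivially on $G/Z$, we have $G/Z\subset\dcl^+(PA)$. Compactness and stable embeddedness give (2).

For an infinite field, apply this to the additive group. For $\sigma\in\Gal(A)$, the map $x\mapsto\sigma(x)-x$ has finite image. Its kernel, the fixed field of $\sigma$, is thus infinite, and its image is a vector space over this kernel. So $\sigma$ is the identity on the field, and (3) follows in the same way.
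\end{proof}

\begin{theorem}\label{T:sparse}
If $P$ is sparse, every interpretable group $G$ fits into a definable exact sequence
\[
1\longrightarrow\Lambda\longrightarrow V\longrightarrow G\longrightarrow\Gamma\longrightarrow1,
\]
where $V$ is interpretable in the stable reduct. Modulo finite normal subgroups, $\Lambda$ and $\Gamma$ are definably isomorphic to groups interpretable in $P$.
\end{theorem}

\begin{proof}
The existence of such data is first-order, so we may work in $\M$. Take $W\leq V$ and $\Phi$ as in the proof of Theorem~\ref{T:main}. By Lemma~\ref{L:sparse}(2), it is enough to make $\Phi(V)$ normal. By compactness, there are a definable normal subgroup $S$ of $G$ with $H\leq S\leq\Phi(V)$, and an $L$-definable group $V_1$ with $W\leq V_1\leq\Phi^{-1}(S)$. The map $V/V_1\to G/\Phi(V_1)$ has $P$-bounded image and fibres. So $V/V_1$ is $P$-bounded, and it is finite by Lemma~\ref{L:sparse}(1). Hence $\Phi^{-1}(S)$ is $L$-definable, and we replace $V$ by it.
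\end{proof}

\begin{remark}
In a belle paire $(M,E)$ of a theory without the finite cover property, the structure induced on $E$ is that of a model of $T$. The groups interpretable in $P$ are then the groups of $E$-rational points of $L$-definable groups over $E$. Theorem~\ref{T:sparse} thus gives the description of \cite[Th\'eor\`eme 3.5]{BMP} for all interpretable groups. It does not decide whether all of them are moderate.
\end{remark}

\begin{cor}\label{C:fields}
Let $K$ be an algebraically closed field and $F$ any subfield, with any additional structure. Every group $G$ interpretable in $(K,F)$ fits into a definable exact sequence
\[
1\longrightarrow\Lambda\longrightarrow V(K)\longrightarrow G\longrightarrow\Gamma\longrightarrow1,
\]
where $V$ is a connected algebraic group over $K$ and $\Lambda$ is central. Modulo finite normal subgroups, $\Lambda$ and $\Gamma$ are interpretable in $F$.

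Up to definable isomorphism, an interpretable field is $K$ or is interpretable in $F$, and an interpretable non-abelian definably simple group is a simple algebraic group over $K$ or is interpretable in $F$.
\end{cor}

\begin{proof}
In the pure field $K$, interpretable groups are algebraic and infinite interpretable fields are definably isomorphic to $K$ \cite[Chapitre 4]{Po87}. This covers the case where $F$ is finite. If $[K:F]$ is finite, the whole pair is interpretable in $F$. Otherwise $F$ is sparse. The pair induces no new structure on $F$, since in every model each automorphism of $F$ extends to $K$. Now apply Theorem~\ref{T:main}, Corollary~\ref{C:simple} and Lemma~\ref{L:sparse}.
\end{proof}

For a countable predicate, $P$-bounded sets are countable. Theorem~\ref{T:main} and Corollary~\ref{C:simple} then take the following form, which applies for instance to $(\mathbb C,+,\cdot,\mathbb Z)$.

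\begin{cor}
Expand the field $\mathbb C$ by arbitrary relations on a countable subset. Every interpretable group has a definable normal subgroup of countable index which is definably isomorphic to the quotient of a connected complex algebraic group by a countable central subgroup. Every uncountable interpretable field is definably isomorphic to $\mathbb C$, and every uncountable interpretable simple group is algebraic.\qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{BB04} B.~Baizhanov and J.~T.~Baldwin, \emph{Local homogeneity}, J. Symbolic Logic \textbf{69} (2004), 1243--1260.

\bibitem{BBS05} B.~Baizhanov, J.~T.~Baldwin and S.~Shelah, \emph{Subsets of superstable structures are weakly benign}, J. Symbolic Logic \textbf{70} (2005), 142--150.

\bibitem{BMP} T.~Blossier and A.~Martin-Pizarro, \emph{De beaux groupes}, arXiv:1306.5849.

\bibitem{BPW15} T.~Blossier, A.~Martin-Pizarro and F.~O.~Wagner, \emph{G\'eom\'etries relatives}, J. Eur. Math. Soc. \textbf{17} (2015), 229--258.

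\bibitem{Bo89} E.~Bouscaren, \emph{Dimensional order property and pairs of models}, Ann. Pure Appl. Logic \textbf{41} (1989), 205--231.

\bibitem{CZ01} E.~Casanovas and M.~Ziegler, \emph{Stable theories with a new predicate}, J. Symbolic Logic \textbf{66} (2001), 1127--1140.

\bibitem{DKN} C.~d'Elb\'ee, I.~Kaplan and L.~Neuhauser, \emph{On algebraically closed fields with a distinguished subfield}, arXiv:2108.04160.

\bibitem{Go18} H.~G\"oral, \emph{Interpretable groups in Mann pairs}, Arch. Math. Logic \textbf{57} (2018).

\bibitem{Go19} H.~G\"oral, \emph{Tame expansions of $\omega$-stable theories and definable groups}, Notre Dame J. Formal Logic \textbf{60} (2019), 161--194.

\bibitem{HHM03} B.~Herwig, E.~Hrushovski and D.~Macpherson, \emph{Interpretable groups, stably embedded sets, and Vaughtian pairs}, J. London Math. Soc. \textbf{68} (2003), 1--11.

\bibitem{Hr90} E.~Hrushovski, \emph{Unidimensional theories are superstable}, Ann. Pure Appl. Logic \textbf{50} (1990), 117--138.

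\bibitem{HRK19} E.~Hrushovski and S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. \textbf{25} (2019).

\bibitem{Ke64} H.~J.~Keisler, \emph{Complete theories of algebraically closed fields with distinguished subfields}, Michigan Math. J. \textbf{11} (1964), 71--81.

\bibitem{Ne91} L.~Newelski, \emph{On type definable subgroups of a stable group}, Notre Dame J. Formal Logic \textbf{32} (1991), 173--187.

\bibitem{Pi96} A.~Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{Pi07} A.~Pillay, \emph{Imaginaries in pairs of algebraically closed fields}, Ann. Pure Appl. Logic \textbf{146} (2007), 13--20.

\bibitem{PV04} A.~Pillay and E.~Vassiliev, \emph{Imaginaries in beautiful pairs}, Illinois J. Math. \textbf{48} (2004), 759--768.

\bibitem{Po83} B.~Poizat, \emph{Paires de structures stables}, J. Symbolic Logic \textbf{48} (1983), 239--249.

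\bibitem{Po87} B.~Poizat, \emph{Groupes stables}, Nur al-Mantiq wal-Ma'rifah, 1987.

\bibitem{Sh90} S.~Shelah, \emph{Classification Theory}, second edition, North-Holland, 1990.

\bibitem{Zh26} Z.~Zhu, \emph{Rank and independence of imaginaries in proper pairs of ACF}, arXiv:2603.03518.

\end{thebibliography}

\end{document}
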